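# Exponential return times for interval maps, by looking backwards

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bruin and Todd proved that multimodal maps have exponential return time statistics around almost every point, for absolutely continuous invariant measures and for certain equilibrium states. We give a short direct proof. It uses no induced map, Markov tower, Koebe estimate or decay of correlations, and it works for every $C^{1+\alpha}$ interval map. We also give a short, independent proof of their theorem that transfers return time statistics from induced maps.

## 1. Introduction

Let $f$ be a map of a compact interval $I$, and let $\mu$ be an ergodic invariant Borel probability. For $\mu(U)>0$ write
$$r_U(x)=\min\{n\ge1:f^nx\in U\},\qquad \mu_U=\mu(\,\cdot\mid U).$$
The notation $U\to z$ means that $U$ ranges over intervals of positive measure containing $z$, and that $|U|\to0$.

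**Theorem A.** *Let $f:I\to I$ be $C^{1+\alpha}$, where $0<\alpha\le1$. Let $\mu$ be ergodic and non-atomic, with $\lambda=\int\log|f'|\,d\mu>0$. Suppose that $\mu\ll m$, where $m$ is a finite Borel measure such that, for some $c>0$ and $\delta\in\mathbb R$,*
$$m(fW)=\int_W c\,|f'|^\delta\,dm \tag{1}$$
*for every Borel set $W\subset\{f'\ne0\}$ on which $f$ is injective. Then, for $\mu$-almost every $z$,*
$$\sup_{t\ge0}\left|\mu_U\big(\mu(U)\,r_U>t\big)-e^{-t}\right|\longrightarrow0\qquad\text{as }U\to z.$$
*The same holds for hitting times, that is, with $\mu$ in place of $\mu_U$.*

An absolutely continuous invariant probability (acip) is the case where $m$ is Lebesgue measure and $c=\delta=1$.

### Previous results

Exponential laws for interval maps with critical points were obtained under additional hypotheses by Collet [C], by Bruin, Saussol, Troubetzkoy and Vaienti [BSTV], and by Bruin and Vaienti [BV].

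Bruin and Todd [BT, Theorem 3] removed all growth conditions on the critical orbits. They treat $C^3$ multimodal maps with non-flat critical points and repelling periodic orbits. Their $\mu$ is an equilibrium state of $-\delta\log|f'|$, with $\delta\in[0,1]$, that is absolutely continuous with respect to a conformal measure. Their targets are balls centred at $z$.

Theorem A contains this result. Ergodicity and $\lambda>0$ are the standing assumptions of [BT], stated in its introduction and used there to lift $\mu$. Non-atomicity is implicit, since the conclusion fails on a periodic orbit. For acips of their maps, $\lambda>0$ is automatic (see Section 6).

The proof in [BT] combines:

1. Keller's lifting of measures to the Hofbauer tower [K], and Bruin's description of first returns in that tower [B];
2. Koebe distortion estimates, which rest on the work of van Strien and Vargas [SV];
3. Rychlik's spectral theory [R], and the resulting exponential law for Rychlik maps [BSTV];
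4. invariance of return time statistics under first-return inducing [BSTV];
5. a transfer theorem for a shrinking sequence of induced maps [BT, Theorem 2].

Later work offers alternatives to steps 3 and 4. Haydn, Winterberg and Zweimüller [HWZ] proved step 4 for general ergodic systems. Zweimüller [Z2] showed that mixing can be replaced by ergodicity, provided one finds short delay times that precede the first return and carry the measures $\mu_U$ into a compact family. For maps with recurrent critical points, one must still construct an induced map or such delay times. I know of no earlier proof that avoids these constructions.

### What is new

The proof of Theorem A in Sections 2–4 uses none of steps 1–5, and no delay times. Its only inputs are the natural extension, the ergodic and recurrence theorems, and Lebesgue differentiation. As a by-product, less smoothness is needed, the critical set is arbitrary, and the targets need not be centred.

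The new step is Proposition 3. The usual approach follows a small target $U$ forwards until it becomes large. We instead fix a neighbourhood $Y\supset U$ and follow it backwards. Its pullbacks shrink, and at each time at most two of them contain an endpoint of $U$. Along almost all other branches, the record of past visits to $U$ is the same for every starting point in $Y$. So conditioning this record on $U$ is nearly the same as conditioning it on $Y$. Since $Y$ is fixed, ergodicity then removes the conditioning altogether.

The other ingredients are known, and are proved here in full. Lemma 1 is the unstable manifold lemma of Ledrappier [Le], in the generality due to Dobbs [D]. Section 4 uses an averaging argument as in [Z1] and the recursion of Hirata, Saussol and Vaienti [HSV].

The transfer theorem in step 5 is also a main result of [BT]. We do not need it, but we give a short proof in Section 5.

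## 2. Backward orbits

Let $\Omega$ be the space of full orbits $\omega=(x_n)_{n\in\mathbb Z}$, with $fx_n=x_{n+1}$, and let $\sigma$ be the left shift. The natural extension of $\mu$ is the ergodic $\sigma$-invariant probability $\mathbb P$ on $\Omega$ under which each $x_n$ has law $\mu$. Put $\mathbb P_U=\mathbb P(\,\cdot\mid x_0\in U)$.

We use Lebesgue's differentiation theorem in the following form. If $\xi$ is a finite Borel measure on $\mathbb R$ and $v\in L^1(\xi)$, then
$$\frac1{\xi(U)}\int_U|v-v(z)|\,d\xi\to0\quad\text{as }U\to z,\qquad\text{for }\xi\text{-a.e. }z.$$
On the line, this requires neither centred intervals nor a doubling measure. Applied to $v(z)=\mathbb P(A_k\mid x_0=z)$, it shows that if events $A_k$ increase to an event of probability one, then
$$\lim_{k\to\infty}\ \lim_{U\to z}\mathbb P_U(A_k)=1\qquad\text{for $\mu$-a.e. }z. \tag{2}$$

A *pullback of order $j$* of an interval $Y$ is an interval $V\subset I$ that $f^j$ maps homeomorphically onto $Y$. It is *regular* if $(f^j)'\neq0$ on $V$. If $Y$ is open, its pullbacks are components of $f^{-j}Y$. Hence distinct pullbacks of the same order are disjoint.

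Until the end of Section 4 we assume the hypotheses of Theorem A.

**Lemma 1.** *For almost every $\omega$ and every $K>1$, each sufficiently small open ball $B$ about $x_0$ has regular pullbacks $B_j\ni x_{-j}$ of all orders $j$. Their lengths tend to zero exponentially, and*
$$\sup_{B_j}|(f^j)'|\le K\inf_{B_j}|(f^j)'|.$$

*Proof.* Extend $f$ to $\mathbb R$ so that $|f'(x)-f'(y)|\le L|x-y|^\alpha$. Put $a_j=|(f^j)'(x_{-j})|^{-1}$. The ergodic theorem gives $a_j=e^{-\lambda j+o(j)}$, and hence $|f'(x_{-j})|=a_{j-1}/a_j=e^{o(j)}$. If $B$ has radius $\rho$, the numbers
$$\eta_j=\frac{L(2\rho a_j)^\alpha}{|f'(x_{-j})|}\qquad(j\ge1)$$
therefore have sum $\eta=O(\rho^\alpha)$. Take $\rho$ so small that $\eta\le\frac12$, and set
$$\rho_j=\rho a_j\prod_{i=1}^j(1-\eta_i)^{-1}\le2\rho a_j.$$

On the ball $B(x_{-j},\rho_j)$, the ratio $f'/f'(x_{-j})$ lies in $[1-\eta_j,1+\eta_j]$. So $f$ maps this ball diffeomorphically onto an interval containing $B(x_{-j+1},\rho_{j-1})$. Starting from $B_0=B$, we obtain intervals $B_j\subset B(x_{-j},\rho_j)$ with $x_{-j}\in B_j$ and $fB_j=B_{j-1}$. The distortion of $f^j$ on $B_j$ is at most
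$$\prod_i\frac{1+\eta_i}{1-\eta_i}\le(1-\eta)^{-2},$$
which is less than $K$ for small $\rho$.

Finally, $x_{-j}$ returns infinitely often to a compact subset of the interior of $I$. Thus $B_j\subset I$ for infinitely many $j$, and hence for all $j$ because $fI\subset I$. ∎

Let $h=d\mu/dm$, and put
$$w_j=c^j|(f^j)'|^\delta,\qquad D_j=w_j\,\frac{h\circ f^j}{h}.$$
By (1), $w_j$ is the Jacobian of $f^j$ with respect to $m$ on any regular pullback. The function $D_j$, defined $\mu$-almost everywhere, plays the same role for $\mu$.

**Lemma 2.**

(a) *If $V$ is a regular pullback of $Y$ of order $j$, then $\int_VD_j\,d\mu\le\mu(Y)$.*

(b) *There is $\theta\in(0,1)$ such that, almost surely, $D_j(x_{-j})\ge\theta^{-j}$ for all large $j$.*

*Proof.* For a Borel set $W\subset V\cap\{h>0\}$, a change of variables gives
$$\int_WD_j\,d\mu=\int_Ww_j\,(h\circ f^j)\,dm=\mu(f^jW).$$
This proves (a). Invariance gives $\mu(fW)\ge\mu(W)$, so the same identity shows that $D_1\ge1$ almost everywhere.

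Since $D_j(x_{-j})=\prod_{i=1}^jD_1(x_{-i})$, the ergodic theorem proves (b) unless $D_1=1$ almost everywhere. In that case $w_j(x_{-j})=h(x_{-j})/h(x_0)$, and Lemma 1 with $K=2$ gives
$$m(B)=\int_{B_j}w_j\,dm\le2^{|\delta|}\,\frac{h(x_{-j})}{h(x_0)}\,m(B_j).$$
By recurrence, $(x_{-j},h(x_{-j}))\to(x_0,h(x_0))$ along a subsequence. Hence $m(B)\le2^{|\delta|}m(\{x_0\})$. This is impossible, because almost surely $x_0$ lies in the support of $m$ and is not one of its countably many atoms. ∎

## 3. Replacing the target by a fixed neighbourhood

**Proposition 3.** *Let $0<\varepsilon<1$. Almost every $z$ lies in an open interval $Y$ with the following property. For every interval $U$ of positive measure with $z\in U\subset Y$, every $n$, and every event $E$ determined by $1_U(x_{-1}),\dots,1_U(x_{-n})$,*
$$|\mathbb P_U(E)-\mathbb P_Y(E)|\le4\varepsilon.$$

*Proof.* **Choice of $Y$.** Let $A_k$ be the event that $B(x_0,1/k)$ has regular pullbacks $B_j\ni x_{-j}$ of all orders, and that

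* $\inf_{B_j}w_j\ge(1-\varepsilon)\sup_{B_j}w_j$ for all $j\ge1$;
* $|B_j|\le1/j$ and $D_j(x_{-j})\ge\theta^{-j}$ for all $j>k$.

By Lemmas 1 and 2, these events increase to an event of probability one.

Almost every $z$ is non-periodic, satisfies (2), and satisfies $\mu(U)/m(U)\to h(z)\in(0,\infty)$ as $U\to z$. For such a point, choose first $k$ large and then an open interval $Y\ni z$ with $|Y|<1/k$, so that
$$2\sum_{j>k}\theta^j<\varepsilon,\qquad \mathbb P_Y(A_k)>1-\varepsilon,\qquad Y\cap f^jY=\varnothing\quad(1\le j\le k),$$
and so that every $U$ as in the statement satisfies
$$\frac{m(U)}{m(Y)}\ge(1-\varepsilon)\frac{\mu(U)}{\mu(Y)}. \tag{3}$$

Fix $U$, $n$ and $E$. For $\omega\in A_k$ with $x_0\in Y$, let $Y_j(\omega)\subset B_j$ be the pullback of $Y$ of order $j$ containing $x_{-j}$.

**Few pullbacks are cut by $U$.** Say that an interval is *cut* if it meets both $U$ and its complement. Pullbacks of $Y$ of order $1\le j\le k$ are disjoint from $Y$, so they are not cut. For each $j>k$, at most two pullbacks of order $j$ are cut, since a cut interval contains an endpoint of $U$.

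By Lemma 2(a), any given regular pullback $V$ of order $j>k$ satisfies
$$\mathbb P\big(A_k,\ x_0\in Y,\ Y_j=V\big)\le\mu\big(V\cap\{D_j\ge\theta^{-j}\}\big)\le\theta^j\mu(Y).$$
Let $\Gamma$ be the set of $\omega\in A_k$ with $x_0\in Y$ for which no $Y_j(\omega)$, $j\ge1$, is cut. Summing over the cut pullbacks gives
$$\mathbb P_Y(\Gamma)\ge1-2\varepsilon. \tag{4}$$

**Comparison along the uncut pullbacks.** For $N>\max(n,k)$, let $W_N$ be the union of the intervals $Y_N(\omega)$ with $\omega\in\Gamma\cap E$.

Suppose another orbit $\omega'$ has $x'_{-N}\in Y_N(\omega)$ for such an $\omega$. Then $x'_{-j}\in Y_j(\omega)$ for $1\le j\le n$. These intervals are not cut, so $1_U(x'_{-j})=1_U(x_{-j})$, and $\omega'\in E$. Therefore
$$\mathbb P(E,\ x_0\in U)\ge\mu(W_N\cap f^{-N}U),\qquad \mu(W_N)\ge\mathbb P(\Gamma\cap E). \tag{5}$$

Put
$$\kappa=(1-\varepsilon)^2\frac{\mu(U)}{\mu(Y)},\qquad \psi_N=1_{W_N}\,(1_U\circ f^N-\kappa).$$
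Each component $V$ of $W_N$ is one of the intervals $Y_N(\omega)$. The distortion bound for $w_N$ and (3) give
$$m(V\cap f^{-N}U)\ge(1-\varepsilon)\frac{m(U)}{m(Y)}\,m(V)\ge\kappa\,m(V).$$
In other words, $\int_V\psi_N\,dm\ge0$.

Since $|V|\le1/N$ and $|\psi_N|\le1$, uniform continuity now yields
$$\liminf_{N\to\infty}\int\psi_N\,v\,dm\ge0$$
for every continuous $v\ge0$. By approximation in $L^1(m)$, the same holds for $v=h$. On the other hand, (5) gives, for every $N$,
$$\int\psi_N\,h\,dm\le\mathbb P(E,\ x_0\in U)-\kappa\,\mathbb P(\Gamma\cap E).$$
So the right side is non-negative. Dividing by $\mu(U)$ and using (4), we get
$$\mathbb P_U(E)\ge(1-\varepsilon)^2\,\mathbb P_Y(\Gamma\cap E)\ge\mathbb P_Y(E)-4\varepsilon.$$
The same inequality for the complement of $E$ gives the opposite bound. ∎

## 4. Proof of Theorem A

Take a point $z$ for which Proposition 3 holds for all rational $\varepsilon\in(0,1)$. Fix such an $\varepsilon$ and its interval $Y$. For $z\in U\subset Y$, write $u=\mu(U)$ and
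$$E_n=\{x_{-1},\dots,x_{-n}\notin U\},\qquad q_n=\mathbb P(E_n)=\mu(r_U>n),\qquad s_n=\mathbb P_U(E_n).$$
Note that $u\to0$ as $U\to z$, because $\mu$ is non-atomic.

A block of $n$ times without a visit to $U$ can be extended by one step at either end. By stationarity, this gives two expressions for the same difference:
$$q_n-q_{n+1}=u\,s_n=u\,\mu_U(r_U>n). \tag{6}$$
In particular, $s_n$ is the tail of the return time distribution.

Shifting the time window in the definition of $E_n$ by $i$ steps changes the event by probability at most $2iu$. Hence
$$\big|\mathbb P(E_n,\ x_0\in Y)-\mathbb P(E_n,\ x_i\in Y)\big|\le2iu.$$
Averaging over $0\le i<M$ gives
$$\mu(Y)\,\big|\mathbb P_Y(E_n)-q_n\big|\le Mu+\Big\|\frac1M\sum_{i=0}^{M-1}1_Y\circ f^i-\mu(Y)\Big\|_{L^1(\mu)}.$$
By the ergodic theorem, we can fix $M$ so that the right side is at most $\varepsilon\mu(Y)$ for all small $U$. Proposition 3 then gives
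$$|s_n-q_n|\le5\varepsilon\qquad\text{for all }n.$$

By (6), $|q_{n+1}-(1-u)q_n|\le5\varepsilon u$. Since $q_0=1$, induction yields
$$|q_n-(1-u)^n|\le5\varepsilon,\qquad\text{and so}\qquad |s_n-(1-u)^n|\le10\varepsilon.$$
Take $n=\lfloor t/u\rfloor$. As $u\to0$, we have $(1-u)^{\lfloor t/u\rfloor}\to e^{-t}$ uniformly in $t\ge0$. Since $\varepsilon$ is arbitrary, both assertions follow. ∎

## 5. The transfer theorem

This section uses only the notation of Section 2 and the differentiation theorem. Let $f$ be continuous and piecewise monotone, and let $\mu$ be ergodic.

The Hofbauer tower of $f$ is a disjoint union of countably many intervals $H\subset I$. Its map sends $(x,H)$ to $(fx,H')$, where $f$ maps a subinterval of $H$ containing $x$ homeomorphically onto $H'$. The measure $\mu$ is *liftable* if it is the projection of an invariant probability on the tower [K].

Given a non-degenerate interval $J$ and $\gamma>0$, let $J'$ be the concentric interval of length $(1+2\gamma)|J|$. For $x\in J$, let $\tau(x)$ be the least $i\ge1$ such that $f^ix\in J$ and $x$ lies in a pullback of $J'$ of order $i$. Put $F=f^\tau$.

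We call $(J,F,\nu)$ a *$\gamma$-induced system* if $\nu\ll\mu$ is an $F$-invariant probability on $J$. The induced measures of [BT] are of this kind, since their projection formula gives $\nu\le(\int\tau\,d\nu)\,\mu$.

Let $R_U$ be the first return time to $U$ under $F$. The system *has statistics $G$* if, for $\nu$-almost every $y$ and all $t\ge0$,
$$\nu_U\big(\nu(U)R_U>t\big)\to G(t)$$
as the ball $U$ centred at $y$ shrinks. The same definition applies to $(I,f,\mu)$. For continuous $G$ the convergence is automatically uniform in $t$, because the functions are monotone and, by Kac's lemma, at most $1/t$.

**Theorem B** ([BT, Theorem 2]). *Let $\mu$ be liftable and let $G:[0,\infty)\to[0,1]$ be continuous. Suppose that for almost every $z$ there are $\gamma>0$ and $\gamma$-induced systems $(J_n,F_n,\nu_n)$ with statistics $G$, such that $z\in J_n$ and $|J_n|\to0$. Then $(I,f,\mu)$ has statistics $G$.*

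*Proof.* The measure $\mu$ is non-atomic. Otherwise each $\nu_n$ would have finite support, and $G$ would be discontinuous.

**Reduction to one induced system.** Now let $A_k$ be the event that $B(x_0,1/k)$ has a pullback of order $j$ containing $x_{-j}$, for every $j$. The natural extension of the lifted measure is a process $(x_n,H_n)$ in which $(x_n)$ has law $\mathbb P$ and $H_0$ pulls back along the whole past. The tower has countably many endpoints, so $x_0$ is almost surely interior to $H_0$. Hence $\mathbb P(A_k)\uparrow1$.

Fix $a\in(0,1)$ and $k$, and let $Z=\{z:\lim_{U\to z}\mathbb P_U(A_k)>a\}$. We will show that, for almost every $y\in Z$ and all $t$, every limit point of $\mu_U(\mu(U)r_U>t)$ along balls shrinking to $y$ lies in
$$\big[\,G(a^{-2}t)-(1-a),\ \ G(a^2t)+(1-a)\,\big]. \tag{7}$$
By (2), letting $k\to\infty$ and then $a\to1$ proves the theorem.

Almost every point of $Z$ lies in the base $J$ of an induced system with statistics $G$ for which $|J'|<1/k$ and $\mathbb P_J(A_k)>a$. Any union of non-degenerate intervals is the union of countably many of them. So it suffices to fix one such system $(J,F,\nu)$ and treat almost every $y\in Z\cap J$.

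**The induced map skips no good time.** For an orbit with $x_0\in J$, call $s\ge1$ *good* if $\sigma^s\omega\in A_k$ and $x_s\in J$. Almost surely there are infinitely many good times. At a good time, $J'$ pulls back to every earlier time.

Put $t_0=0$ and $t_{i+1}=t_i+\tau(x_{t_i})$. If $s$ is good and $t_i<s$, the minimality of $\tau$ gives $t_{i+1}\le s$. Thus all the $t_i$ are finite, and *every good time is one of the $t_i$*.

Let $U\subset J$ be an interval with $\mathbb P_U(A_k)>a$, and put $N_i=\#\{0\le l<i:F^lx_0\in U\}$. This number lies between the number of good visits to $U$ before time $t_i$ and the number of all such visits. By the ergodic theorem, the limit points of $N_i/t_i$ lie almost surely in $(a\mu(U),\mu(U)]$. Taking $U=J$, for which $N_i=i$, shows that
$$\text{the limit points of }\mu(J)\,t_i/i\text{ lie in }[1,1/a). \tag{8}$$
For general $U$, the limit points of $N_i/i$ therefore lie between $a\mu(U)/\mu(J)$ and $a^{-1}\mu(U)/\mu(J)$. Since $\nu\ll\mu$ and $\int(N_i/i)\,d\nu=\nu(U)$, Fatou's lemma gives
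$$a\le\frac{\nu(U)\mu(J)}{\mu(U)}\le\frac1a. \tag{9}$$

**Comparison of return times.** By (8), the sets
$$C_L=\{x\in J:\ a\le\mu(J)\,t_i/i\le1/a\ \text{ whenever }t_i\ge L\}$$
increase to almost all of $J$. By (9), $d\nu/d\mu>0$ almost everywhere on $Z\cap J$. Hence $\mu$-almost every $y\in Z\cap J$ has the following properties:

* it is non-periodic and interior to $J$;
* the induced statistics hold at $y$;
* it is a density point of some $C_L$;
* $\mu_U-\nu_U\to0$ in total variation as $U\to y$.

The last property holds at each Lebesgue point of $d\nu/d\mu$ where this density is positive.

Let $U$ be a small ball about such a point $y$. Then $r_U\ge L$ on $U$, as $y$ is non-periodic. The first return map of $\sigma$ to $\{x_0\in U\}$ preserves $\mathbb P_U$. So $r_U$ is a good time with probability $\mathbb P_U(A_k)>a$, and in that case $r_U=t_{R_U}$. Therefore, on a set of $\mu_U$-measure at least $a-o(1)$,
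$$\frac{\mu(U)\,r_U}{\nu(U)\,R_U}=\frac{\mu(U)}{\nu(U)\mu(J)}\cdot\frac{\mu(J)\,t_{R_U}}{R_U}\in[a^2,a^{-2}].$$
Together with the induced statistics and $\mu_U-\nu_U\to0$, this gives (7). ∎

## 6. A remark on the hypothesis $\lambda>0$

In general, $\lambda>0$ follows from positive entropy by Ruelle's inequality. For an ergodic acip of a map in the class of [BT], it is automatic. This known fact is used tacitly in [BT] and plays no part in the proofs above. We recall how it follows from the literature.

The set $S=\operatorname{supp}\mu$ is the limit set of the orbits of a positive Lebesgue measure set of points. By [Ly, Theorems 2–5], such a set is a periodic orbit, a minimal Cantor set, or a transitive cycle of intervals on which Lebesgue measure is ergodic and conservative. Minimal sets have zero Lebesgue measure [SV], so the third case holds.

The forward invariant set $\{h>0\}$ therefore has full Lebesgue measure in $S$. Since $S$ has a turning point in its interior, some interval of monotonicity $W\subset S$ satisfies $\mu(fW)>\mu(W)$. The identity in the proof of Lemma 2(a) then shows that $D_1\ge1$ and that $D_1$ is not almost everywhere equal to $1$. Finally, $D_j=|(f^j)'|\,(h\circ f^j)/h$, so the ergodic theorem and the recurrence of $h\circ f^j$ give $\lambda=\int\log D_1\,d\mu>0$.
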